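\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Synchronization Strings: A Direct Construction\\ from the Digits of the Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of the theorem of Haeupler and Shahrasbi [STOC'18] that \textbf{highly explicit infinite synchronization strings} exist.
\begin{itemize}
\item We define the infinite string by \textbf{one integer recurrence}. Running the recurrence gives the $i^{th}$ symbol and the following $\log i$ symbols in $O(\log i)$ time.
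\item We prove the synchronization property by \textbf{one counting argument} that covers all interval lengths. There is no local lemma, expander code, exhaustive search, or gluing of finite strings.
\end{itemize}
The method has two further consequences.
\begin{itemize}
\item One extra step lowers the \textbf{alphabet size to $O(\eps^{-2})$}. The best previous bound we know for a highly explicit construction is $O(\eps^{-3})$.
\item We obtain a short proof that highly explicit \textbf{long-distance synchronization strings} exist.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper is about constructing \textbf{$\eps$-synchronization strings}, which are strings in which any two adjacent intervals are almost as far apart in edit distance as their lengths allow.

\medskip

Such strings serve as position labels over a constant-size alphabet. If a sender attaches them to a data stream, the receiver can restore most positions after insertions and deletions, and an ordinary error correcting code can repair the rest~\cite{HS17}. For a long or unbounded stream, the parties need to compute the labels near position $i$ without generating the earlier ones.

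\medskip

Haeupler and Shahrasbi~\cite{HS18} showed that this can be done in $O(\log i)$ time, through a sequence of reductions that rests on a derandomized Lov\'asz local lemma and on linear time codes. We show that it suffices to write $i$ in a number system with slowly growing radices and to hash its digits one after another, each time by evaluating a line over the integers. The analysis uses the fact that two different lines meet at most once.

\section{Results, Structure of the Paper, and Related Work}

We now state the results, compare them with earlier work, and say where each is proved.

\subsection{An Elementary, Highly Explicit Construction of Infinite Synchronization Strings}

Synchronization strings were introduced in~\cite{HS17}, where their existence is derived from the local lemma. The highly explicit construction in~\cite{HS18} then has five stages. A deterministic local lemma algorithm~\cite{CGH} gives finite strings in polynomial time. A boosting step makes this linear time. The resulting strings turn an alphabet-reduced Guruswami--Indyk code~\cite{GI} into an insertion-deletion code. A second boosting step turns that code into highly explicit finite strings. Finally, finite strings of growing lengths are overlaid to form an infinite one.

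Cheng, Li, and Wu~\cite{CLW} independently gave a deterministic construction of finite strings. The later work of Cheng, Haeupler, Li, Shahrasbi, and Wu~\cite{CHLSW} improves the alphabet size and simplifies the last stage. It also builds finite strings first, from codes and from short ``synchronization circles'' supplied by the local lemma. The recent ternary strings of Xu, Fu, Qiao, and Tao~\cite{XFQT} concern $\eps$ close to $1$ and rely on the local lemma as well.

\medskip

We give a direct proof of the following theorem, which is Theorem~2.1 (restated as Theorem~4.16) of the arXiv version of~\cite{HS18}.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$. There is an infinite $\eps$-synchronization string $S$ over an alphabet of size $O(\eps^{-6})$ such that a deterministic algorithm, given $i\ge2$, outputs $S[i,i+\log i]$ in $O(\log i)$ time. The first $n$ symbols of $S$ can be computed in $O(n)$ time.
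\end{theorem}

Larger values of $\eps$ are covered by the string for $\eps=1/2$. The whole proof consists of Lemma~\ref{lem:blocks} and Sections~\ref{sec:towers}--\ref{sec:algorithm}, and it invokes no outside result.

Our string is the bottom of an infinite tower of strings, each obtained from the one above by replacing every symbol with a word of length $p_k$. Given a common subsequence of two adjacent intervals, we charge each matched pair to the last level at which its two positions look alike. Level $k$ is charged for only an $O(1/p_k)$ fraction of the total length. The errors of the levels therefore add up, with no factor lost from one level to the next, and it is enough to make $\sum_k 1/p_k$ small. Growing radices are what let us avoid the obstruction of~\cite{CHLSW}, who show that iterating one fixed uniform morphism cannot work.

\medskip

Several ingredients have a history. Hierarchies of words over growing alphabets, with summable losses in edit distance, go back to Feldman's construction in ergodic theory~\cite{Feldman}. Words generated by a sequence of substitutions are known as $S$-adic~\cite{BD}. Tagging each symbol of an outer code with its position before concatenating is the method of Schulman and Zuckerman~\cite{SZ} and Guruswami and Wang~\cite{GW}. Repeatedly shortening a value by hashing is familiar from Wegman and Carter~\cite{WC}. Deducing synchronization from a bound on self-matchings in every interval is an idea of~\cite{HS17}; see also the locally self-matching strings of~\cite{BDG}. Our contribution is the recurrence and its level-by-level analysis, which we have not found in the literature.

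\subsection{Highly Explicit Strings over a Quadratic Alphabet}

It is shown in~\cite{CHLSW} that alphabets of size $O(\eps^{-2})$ suffice for $\eps$-synchronization strings and that size $\Omega(\eps^{-3/2})$ is necessary. The highly explicit construction given there uses $O(\eps^{-3})$ symbols. In Section~\ref{sec:quadratic} we add one level to our tower and match the upper bound for existence.

\begin{theorem}\label{thm:quadratic}
Theorem~\ref{thm:main} holds with an alphabet of size $O(\eps^{-2})$.
\end{theorem}

\subsection{Application: Long-Distance Synchronization Strings}

On the way to Theorem~\ref{thm:main}, the authors of~\cite{HS18} construct finite strings in which long intervals are far apart in edit distance even when they are not adjacent (their Theorem~4.15). We do not need these strings, but Section~\ref{sec:long} recovers them from our construction.

\begin{theorem}\label{thm:long}
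For $0<\eps<1$ and $n\ge2$ there is an $O(\eps^{-3})$-long-distance $\eps$-synchronization string $T$ of length $n$ over an alphabet of size $\eps^{-O(1)}$ such that any $T[i,i+\log n]$ can be computed deterministically in $O(\log n)$ time.
\end{theorem}

We do not revisit the decoding algorithms of~\cite{HS18} or their applications.

\section{Definitions and Preliminaries}

\subsection{Notation and Model}

\noindent\textbf{Strings.} We write $[m]=\{0,\dots,m-1\}$, and logarithms are binary. Positions are numbered from $0$. (Deleting the first symbol converts our results to numbering from $1$.) The substring $S[i,j]$ consists of the positions $i\le x\le j$, and $S[i,j)$ of the positions $i\le x<j$.

\smallskip
\noindent\textbf{Edit Distance.} $ED(A,B)$ is the least number of insertions and deletions that turn $A$ into $B$. It equals $|A|+|B|-2\,LCS(A,B)$, where $LCS$ denotes the length of a longest common subsequence.

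\smallskip
\noindent\textbf{Running Times.} We count steps on a RAM with the usual integer arithmetic and words long enough to hold a position. As in~\cite{HS18}, $\eps$ is a constant in time bounds. For Theorems~\ref{thm:main} and~\ref{thm:quadratic}, words of $O(\log\log i)$ bits are in fact enough; see Section~\ref{sec:algorithm}.

\subsection{Synchronization Strings and Self-Matchings}

\begin{definition}[$\eps$-Synchronization String~\cite{HS17}]
A finite or infinite string $S$ is an \emph{$\eps$-synchronization string} if any two adjacent nonempty substrings $A=S[i,j)$ and $B=S[j,h)$ satisfy $ED(A,B)>(1-\eps)(h-i)$. Equivalently, $LCS(A,B)<\eps(h-i)/2$.
\end{definition}

\begin{definition}[Self-Matching]
A \emph{self-matching} of $S$ is a list of pairs of positions $(x,y)$, strictly increasing in both coordinates, in which every pair has $x\ne y$ and $S[x]=S[y]$.
\end{definition}

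A common subsequence of two disjoint intervals of $S$ gives a self-matching of the same size. For an integer $P\ge1$, the \emph{$P$-block} of a position $x$ is $\floor{x/P}$, and the \emph{$P$-cell} of a pair $(x,y)$ is $(\floor{x/P},\floor{y/P})$.

\begin{lemma}\label{lem:blocks}
If the first coordinates of a self-matching lie in an interval of length $L_1$ and the second coordinates lie in an interval of length $L_2$, then its pairs occupy fewer than $(L_1+L_2)/P+3$ different $P$-cells.
\end{lemma}
\begin{proof}
The two intervals meet $B_1<L_1/P+2$ and $B_2<L_2/P+2$ blocks. Along the list neither block number decreases, and each change of cell increases at least one of them. So the cell changes at most $(B_1-1)+(B_2-1)$ times.
\end{proof}

\section{Highly Explicit Construction of Infinite $\eps$-Synchronization Strings}

Section~\ref{sec:towers} introduces towers and proves that they yield synchronization strings. Section~\ref{sec:explicit} writes down a tower, and Section~\ref{sec:algorithm} evaluates it, which proves Theorem~\ref{thm:main}. Section~\ref{sec:quadratic} reduces the alphabet.

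\subsection{Towers of Strings}\label{sec:towers}

We ask two things of a tower. A symbol reveals the last digit of its position, and different symbols on one level expand to words that rarely agree on the level below.

\begin{definition}[Tower]
A sequence of infinite strings $S_0,S_1,\dots$ is a \emph{tower} with integer radices $p_k\ge2$ and agreements $d_k$ if the following hold for all $k\ge0$.
\begin{itemize}
\item[(T1)] If $S_k[x]=S_k[y]$, then $x\equiv y \pmod{p_k}$.
\item[(T2)] If $S_{k+1}[X]\ne S_{k+1}[Y]$, then $S_k[Xp_k+a]=S_k[Yp_k+a]$ for at most $d_k$ values $a\in[p_k]$.
\end{itemize}
We put $P_0=1$, $P_{k+1}=P_kp_k$, and $\sigma=\sum_{k\ge0}d_k/p_k$.
\end{definition}

\begin{lemma}\label{lem:tower}
In a tower, any self-matching of $S_0$ that lies in an interval of length $L$ has at most $5\sigma L$ pairs. In particular, $S_0$ is an $\eps$-synchronization string whenever $\eps>10\sigma$.
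\end{lemma}
\begin{proof}
Call $\floor{x/P_k}\bmod p_k$ the $k^{th}$ \emph{digit} of a position $x$, and call $S_k[\floor{x/P_k}]$ its $k^{th}$ \emph{label}. By (T1), positions with the same $k^{th}$ label have the same $k^{th}$ digit. The two positions of a matched pair $(x,y)$ have the same $0^{th}$ label. Since $x\ne y$, they differ in some digit and hence in some label. We say that the pair has \emph{level} $k$ if its labels $0,\dots,k$ agree and its labels $k+1$ differ. Every pair has exactly one level.

Fix a level $k$ that occurs. A pair $(x,y)$ of this level agrees in digits $0,\dots,k$, so $x-y$ is a nonzero multiple of $P_{k+1}$, and therefore $P_{k+1}<L$. By Lemma~\ref{lem:blocks}, the number of occupied $P_{k+1}$-cells is less than
\[
2L/P_{k+1}+3\le 5L/P_{k+1}.
\]

Now fix one such cell $(X,Y)$. If $(x,y)$ is a pair of level $k$ in this cell and $a$ is the common $k^{th}$ digit of $x$ and $y$, then the definition of level says that
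\[
S_{k+1}[X]\ne S_{k+1}[Y]\qquad\text{and}\qquad S_k[Xp_k+a]=S_k[Yp_k+a].
\]
By (T2) there are at most $d_k$ choices for $a$. Each leaves $P_k$ choices for $x$, because $\floor{x/P_k}=Xp_k+a$. Different pairs have different $x$, so the cell contains at most $d_kP_k$ pairs of level $k$.

Level $k$ thus has at most $(5L/P_{k+1})\cdot d_kP_k=5Ld_k/p_k$ pairs, and summing over $k$ gives the first claim. It follows that adjacent intervals of total length $L$ have $LCS\le5\sigma L<\eps L/2$.
\end{proof}

\subsection{An Explicit Tower from Lines over the Integers}\label{sec:explicit}

Let $q$ be the least power of two with $q\ge64/\eps$, and let
\[
p_k=q\cdot4^{\floor{\log(k+1)}}.
\]
The value $q4^j$ is taken $2^j$ times, so $\sum_k1/p_k=2/q$. Since $p_{k+1}\le4p_k$ and $p_k\ge64$, we also have
\begin{equation}\label{eq:fits}
p_{k+1}^6\le 64^2\,p_k^6\le p_k^8 .
\end{equation}
Split a number $z\in[p_k^8]$ into halves, $z=u+p_k^4v$ with $u,v\in[p_k^4]$, and regard them as the coefficients of a line. For $a\in[p_k]$ define
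\[
\phi_k(z,a)=a+p_k\,(u+av).
\]
This number records both the point $a$ and the value of the line at $a$. As $u+av<p_k^5$, it lies in $[p_k^6]$. Our strings are given by
\begin{equation}\label{eq:rec}
\boxed{\;S_k[0]=0,\qquad S_k[Xp_k+a]=\phi_k\big(S_{k+1}[X],\,a\big)\quad\text{for } X\ge0,\ a\in[p_k].\;}
\end{equation}

\begin{lemma}\label{lem:explicit}
Recurrence~\eqref{eq:rec} defines strings $S_k$ over $[p_k^6]$, and they form a tower with $d_k=1$ for all $k$. Hence $\sigma=2/q\le\eps/32$.
\end{lemma}
\begin{proof}
The two rules agree at position $0$ because $\phi_k(0,0)=0$. At a positive position we have $X<Xp_k+a$, so we may induct on the position, for all $k$ at once. By induction and~\eqref{eq:fits}, $S_{k+1}[X]\in[p_{k+1}^6]\subseteq[p_k^8]$. Thus $\phi_k$ applies and returns an element of $[p_k^6]$.

Property (T1) holds because $\phi_k(z,a)\equiv a\pmod{p_k}$. For (T2), let $z\ne z'$ have halves $(u,v)\ne(u',v')$. Then $\phi_k(z,a)=\phi_k(z',a)$ means $u+av=u'+av'$, which has at most one solution~$a$.
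\end{proof}

\subsection{Computing a Substring in Logarithmic Time}\label{sec:algorithm}

By~\eqref{eq:rec}, a substring of $S_k$ is determined by a much shorter substring of $S_{k+1}$. Algorithm~\ref{alg:window} computes the shorter one and expands it.

\begin{algorithm}[h]
\caption{$\textsc{Window}(k,m,\ell)$, which returns $S_k[m,m+\ell]$}\label{alg:window}
\begin{algorithmic}[1]
\IF{$m=\ell=0$}
\RETURN the one-symbol string $0$
\ENDIF
\STATE $a\gets m\bmod p_k$
\STATE $W\gets\textsc{Window}\big(k+1,\ \floor{m/p_k},\ \floor{(a+\ell)/p_k}\big)$
\RETURN the symbols $\phi_k\big(W[\floor{j/p_k}],\ j\bmod p_k\big)$ for $j=a,\dots,a+\ell$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=S_0$. By Lemmas~\ref{lem:tower} and~\ref{lem:explicit} it is an $\eps$-synchronization string, and its alphabet has size $q^6<(128/\eps)^6$.

Algorithm~\ref{alg:window} is correct because line~5 is~\eqref{eq:rec} at position $\floor{m/p_k}p_k+j$. When started as $\textsc{Window}(0,i,\ell)$, its call at depth $k$ handles the positions from $\floor{i/P_k}$ to $\floor{(i+\ell)/P_k}$. There are at most $\ell/2^k+2$ of these, each costing $O(1)$ operations. The recursion ends once $P_k>i+\ell$, hence after $O(\log(i+\ell+2))$ calls. The total time is therefore $O(\ell+\log(i+\ell+2))$. The choices $\ell=\floor{\log i}$ and $(i,\ell)=(0,n-1)$ give the two stated bounds.
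\end{proof}

The time bound does not depend on fast arithmetic with long numbers. Let $\ell=\floor{\log i}$. Since $p_k\le q(k+1)^2$ and $k=O(\log i)$, every number other than $m$ has $O(\log\log i+\log\frac1\eps)$ bits. Since $p_k$ is a power of two, the only operations on $m$ are removing its lowest bits and testing whether it is zero. These amount to a single pass over the binary expansion of $i$.

\subsection{Reducing the Alphabet Size to $O(\eps^{-2})$}\label{sec:quadratic}

Only the bottom level of a tower affects the alphabet, so we append a more economical one.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
By Bertrand's postulate there is a prime $r$ with $2q\le r\le4q$. For $z\in[q^6]$ let $f_z$ be the polynomial over $\mathbb F_r$ whose six coefficients are the base-$q$ digits of $z$. Define
\[
S'[Xr+a]=\big(a,\ f_{S_0[X]}(a)\big)\qquad\text{for } X\ge0,\ a\in[r].
\]
Distinct polynomials of degree at most $5$ agree in at most $5$ points. Hence $S',S_0,S_1,\dots$ is a tower whose first radix is $r$ and whose first agreement is $5$. It has $10\sigma=10(5/r+2/q)\le45/q<\eps$. By Lemma~\ref{lem:tower}, $S'$ is an $\eps$-synchronization string over $r^2\le16q^2$ symbols. To compute $S'[i,i+\ell]$, we compute $S_0[\floor{i/r},\floor{(i+\ell)/r}]$ and spend $O(1)$ further operations per symbol. Dividing $i$ by the constant $r$ takes $O(\log i)$ time even when done bit by bit.
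\end{proof}

\section{Application: Long-Distance Synchronization Strings}\label{sec:long}

This section proves Theorem~\ref{thm:long} and is not used elsewhere. We keep the layout of~\cite{HS18}, in which each block of logarithmic length carries an encoding of its own number.

\begin{definition}[Long-Distance Synchronization String~\cite{HS18}]
A string $T$ of length $n$ is a \emph{$c$-long-distance $\eps$-synchronization string} if $ED(A,B)>(1-\eps)l$ whenever $A$ and $B$ are disjoint nonempty intervals of $T$, of total length $l$, that are adjacent or satisfy $l>c\log n$.
\end{definition}

The block numbers fit in a machine word, so a concatenation~\cite{Forney} of textbook codes encodes them quickly enough. We use Chebyshev's estimate that $(t,2t]$ contains $\Theta(t/\log t)$ primes for $t\ge2$, and the fact that the primes up to $t$ can be listed in $O(t)$ time~\cite{GM}.

\begin{lemma}\label{lem:code}
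For $0<\delta<1$ and $n\ge2$ there is a map $C:[n]\to[Q]^N$, with $Q=\ceil{11/\delta}$ and $N=O(\delta^{-3}\log n)$, such that $C(X)$ and $C(Y)$ agree in at most $3\delta N$ positions whenever $X\ne Y$. After $O_\delta(\log n)$ preprocessing time, any symbol of any $C(X)$ can be computed in $O(1)$ time.
\end{lemma}
\begin{proof}
For $M\ge2$ put $t(M)=\ceil{K\delta^{-1}\log M}$, where $K$ is a large absolute constant. The \emph{remainder code} on $[M]$ maps a number to its residues modulo the primes in $(t,2t]$, where $t=t(M)$. A nonzero difference of two such numbers is divisible by at most $\log M/\log t$ of these primes. By Chebyshev's estimate, distinct codewords therefore agree in at most a $\delta$ fraction of their positions.

Let $t_1=t(n)$, $t_2=t(2t_1)$, $s=\ceil{\log(2t_2)}$, and $b=\ceil{s/\delta}\le2s/\delta$. The fraction of words in $[Q]^b$ that agree with a given word in at least $s$ positions is at most $\binom bsQ^{-s}\le(2e/(\delta Q))^s\le2^{-s}$. A greedy search therefore finds $2t_2\le2^s$ words, any two of which agree in fewer than $s\le\delta b$ positions. The search takes time $t_2^{O_\delta(1)}=O_\delta(\log n)$.

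To form $C(X)$, apply the remainder code on $[n]$, encode each residue by the remainder code on $[2t_1]$, and encode each new residue by the greedy code. Distinct codewords agree in at most a $1-(1-\delta)^3\le3\delta$ fraction of positions, and
\[
N=O\Big(\frac{t_1}{\log t_1}\cdot\frac{t_2}{\log t_2}\cdot\frac{\log t_2}{\delta}\Big)=O(t_1/\delta^2)=O(\delta^{-3}\log n).
\]
Once the primes and the greedy code are tabulated, a symbol costs two remainders and $O(1)$ table lookups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $\delta=\eps/32$. Take $C$ from Lemma~\ref{lem:code}, and let $S$ be the string $S_0$ of Section~\ref{sec:explicit} built with $\delta$ in place of $\eps$. For $x\in[n]$ set
\[
T[x]=\Big(S[x],\ \ S[x\bmod N],\ \ C(\floor{x/N})[x\bmod N]\Big),
\]
and let $c=N/\log n$. The alphabet has size $\eps^{-O(1)}$. Algorithm~\ref{alg:window} computes both $S[0,N)$ and $S[i,i+\log n]$ in $O(\log n)$ time, so Lemma~\ref{lem:code} gives the claimed running time.

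The first coordinate of $T$ handles adjacent intervals. Consider a common subsequence of two disjoint intervals of total length $l>N$, viewed as a self-matching of $T$. By Lemma~\ref{lem:blocks} it occupies fewer than $4l/N$ of the $N$-cells. Fix one cell $(X,Y)$ and split its pairs $(x,y)$ into two kinds.
\begin{itemize}
\item The pairs with $x\not\equiv y\pmod N$, reduced modulo $N$, form a self-matching of $S[0,N)$ because of the second coordinate. By Lemmas~\ref{lem:tower} and~\ref{lem:explicit} there are at most $\delta N$ of them.
\item A pair with $x\equiv y\pmod N$ forces $X\ne Y$, and it marks a position where $C(X)$ and $C(Y)$ agree. There are at most $3\delta N$ of these.
\end{itemize}
The subsequence thus has length less than $(4l/N)\cdot4\delta N=\eps l/2$, so the edit distance exceeds $(1-\eps)l$.
\end{proof}

\end{document}
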